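# A one-page proof of the signed count of real bitangents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomme, Brugallé and Garay proved that a signed count of the real bitangents of a generic real plane curve of even degree depends only on its degree and its numbers of even and odd ovals. Their proof uses the relative Hilbert square of a family of singular curves on a double plane. We give a short proof that uses only points and lines: integrate the sign of the equation along each real line with respect to the Euler characteristic, and square the result. The same argument removes the genericity assumption and computes the contribution of each pair of ovals.

## 1. Introduction

Let $C=\{P=0\}\subset\mathbb{CP}^2$ be a non-singular curve, where $P$ is a real form of even degree $d\ge 2$. Since $d$ is even, the function
$$s=\operatorname{sign}P:\ \mathbb{RP}^2\longrightarrow\{-1,0,1\}$$
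is well defined. Each component of $\mathbb RC$, called an *oval*, bounds a disc. An oval is *even* or *odd* according to the parity of the number of other ovals that enclose it. The curve is *generic* if its dual curve has only nodes and cusps as singularities.

Let $L$ be a real line and $x$ a real point of $L\cap C$. If the intersection multiplicity at $x$ is even, then $s|_{\mathbb RL}$ has the same value on both sides of $x$, and we call this value $\varepsilon_L(x)$. If the multiplicity is odd, then $s|_{\mathbb RL}$ changes sign at $x$, and we put $\varepsilon_L(x)=0$.

The sign of a real bitangent $L$ of a generic curve is
$$\varepsilon(L)=\begin{cases}\varepsilon_L(x)\,\varepsilon_L(y)&\text{if its tangency points $x,y$ are real,}\\ +1&\text{if they are complex conjugate.}\end{cases}$$
Let $t_s(C)$ be the sum of these signs.

**Theorem 1** (Blomme–Brugallé–Garay [BBG, Theorem 1.2]). *If $C$ is generic of even degree $d$, with $p$ even and $n$ odd ovals, then*
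$$t_s(C)=2(p-n)(p-n-1)+\frac{d(d-2)}2 .$$

### Previous work

The case $d=4$ is due to Zeuthen [Z], and the case $d=6$ to Kharlamov and Răsdeaconu [KR]. The counts in [LV] and [B] use a different sign, which depends on a line at infinity.

To our knowledge, the only earlier proof of Theorem 1 is that of [BBG, §2], which was inspired by [KST] and [V]. It lifts the lines of the plane to the double cover $S$ branched along $C$ and forms the relative Hilbert square of this family. It then computes the Euler characteristic of the real part in two ways. One computation needs the structure of the Hilbert squares of nodal and cuspidal curves. The other divides the real part of $S^{[2]}$ into seven strata.

### What is new

We show that the sign of a bitangent is the cross term in the square of the Radon transform $\hat s$ of $s$. This gives an identity, (2) below, that holds for each real line separately. Theorem 1 is the integral of that identity.

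The proof needs no double cover, Hilbert scheme or blow-up, and it does not assume the formulas of Klein or Plücker. It uses only the three textbook facts of §2, all of which [BBG] also uses.

From [BBG] we keep the idea of counting pairs of points in two ways with the Euler characteristic. Step 2 is essentially Viro's proof [V] of Klein's formula. Formula (4) is a bilinear form of the known inversion formula for the Radon transform of constructible functions [V, KP, S]. Both are proved here.

Section 4, which is not needed for Theorem 1, gives two strengthenings. The constructions of curves in [BBG, §§3–4] are a separate matter and are not treated.

## 2. Three standard facts

**(a) The Euler integral** ([vdD, Chapter 4, §2], [V]). A semialgebraic set $X$ can be partitioned into finitely many cells, each semialgebraically homeomorphic to some $\mathbb R^k$. The sum $\chi(X)=\sum(-1)^k$ over the cells does not depend on the partition. It is additive on disjoint unions, and it is the usual Euler characteristic when $X$ is compact. In particular,
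$$\chi(\text{open arc})=-1,\qquad \chi(\text{circle})=0,\qquad \chi(\text{open or closed disc})=\chi(\mathbb{RP}^2)=1 .$$

A function $f:X\to\mathbb Z$ is *constructible* if it takes finitely many values and has semialgebraic level sets. Its integral $\int_X f=\sum_k k\,\chi(f^{-1}(k))$ is linear in $f$. Fubini's theorem says that, for a semialgebraic map $\pi:X\to Y$, the fibre integrals of $f$ form a constructible function on $Y$, and
$$\int_X f=\int_{y\in Y}\ \int_{\pi^{-1}(y)}f .$$
In a cylindrical cell decomposition of the graph of $\pi$, this is just the rule $(-1)^{a+b}=(-1)^a(-1)^b$.

**(b) The genus formula.** We have $\chi(C)=3d-d^2$.

**(c) The meaning of genericity.** Let $m_x$ be the intersection multiplicity of a line $L$ with $C$ at $x$. The dual curve has multiplicity $\sum_{x\in L\cap C}(m_x-1)$ at $L$. For generic $C$ this is at most $2$. So the multiple points of $L\cap C$, if there are any, consist of one double point, one triple point, or two double points. If $L$ is real, this set of points is invariant under conjugation.

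## 3. Proof of Theorem 1

Let $\Lambda\cong\mathbb{RP}^2$ be the set of real lines. The *Radon transform* of a constructible function $f$ on $\mathbb{RP}^2$ is the function $\hat f(L)=\int_{\mathbb RL}f$ on $\Lambda$. For $L\in\Lambda$, let

- $N(L)$ be the number of distinct points of $L\cap C$, real or not;
- $T(L)$ be the number of real points at which $L$ is tangent to $C$.

These functions are constructible by (a). Put $\varepsilon(L)=0$ if $L$ is not a bitangent, so that $t_s(C)=\int_\Lambda\varepsilon$.

**Step 1: an identity for each line.** We claim that
$$\hat s(L)=-\sum_{x\in\mathbb RL\cap\mathbb RC}\varepsilon_L(x). \tag{1}$$
If the circle $\mathbb RL$ misses $\mathbb RC$, both sides are $0$. Otherwise $\mathbb RC$ cuts it into open arcs, and $-\hat s(L)$ is the sum of the signs of these arcs. Give half of the sign of each arc to each of its two ends. Then the point $x$ receives exactly $\varepsilon_L(x)$, which proves (1).

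By (c), every real line appears in the following table.

| type of $L$ | $\hat s^{\,2}$ | $d-N$ | $T$ |
|---|:-:|:-:|:-:|
| transverse to $C$ | $0$ | $0$ | $0$ |
| ordinary tangent | $1$ | $1$ | $1$ |
| inflectional tangent | $0$ | $2$ | $1$ |
| bitangent at two real points | $2+2\varepsilon(L)$ | $2$ | $2$ |
| bitangent at two conjugate points | $0$ | $2$ | $0$ |

In every row,
$$2\varepsilon=\hat s^{\,2}+(d-N)-2T. \tag{2}$$
It remains to integrate the right side over $\Lambda$.

**Step 2: the terms $T$ and $d-N$.** The set $\mathbb RC$ is a disjoint union of circles, so $\chi(\mathbb RC)=0$. Fubini's theorem for the map $\mathbb RC\to\Lambda$ sending a point to its tangent line gives $\int_\Lambda T=\chi(\mathbb RC)$.

Next, $\int_\Lambda N$ is the Euler characteristic of $\{(z,L)\in C\times\Lambda: z\in L\}$. Project this set to $C$. A non-real point $z$ lies on exactly one real line, the line through $z$ and $\bar z$. A real point lies on a circle of real lines. Hence $\int_\Lambda N=\chi(C\setminus\mathbb RC)=3d-d^2$, by (b). Since $\chi(\Lambda)=1$, we obtain
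$$\int_\Lambda T=0,\qquad \int_\Lambda(d-N)=d(d-2). \tag{3}$$

**Step 3: the square.** For any constructible functions $f,g$ on $\mathbb{RP}^2$,
$$\int_\Lambda\hat f\,\hat g=\int f\cdot\int g-\int fg, \tag{4}$$
where unmarked integrals are over $\mathbb{RP}^2$. To see this, integrate $f(x)g(y)$ over the set of triples $(x,y,L)$ with $x,y\in\mathbb RL$. Projecting to $L$ gives the left side. For the projection to $(x,y)$, the fibre is one point if $x\ne y$, and a circle if $x=y$. So the integral also equals $\int_{x\neq y}f(x)g(y)$, which is the right side.

We apply this with $f=g=s$. First, $\int s^2=\chi(\mathbb{RP}^2\setminus\mathbb RC)=1$.

Replacing $P$ by $-P$ does not change $\varepsilon(L)$, so assume that $s=-1$ outside all the ovals. Then $\{s=1\}$ has one component for each even oval: its open disc, minus the closed discs of the odd ovals immediately inside it. Thus $\chi\{s=1\}=p-n$ and $\chi\{s=-1\}=1-(p-n)$, so $\int s=2(p-n)-1$. By (4),
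$$\int_\Lambda\hat s^{\,2}=\bigl(2(p-n)-1\bigr)^2-1=4(p-n)(p-n-1). \tag{5}$$

Integrating (2) with the help of (3) and (5) gives
$$2\,t_s(C)=4(p-n)(p-n-1)+d(d-2).\qquad\blacksquare$$

## 4. Two by-products

### Curves that are not generic

Genericity was used only to list the rows of the table. Let $C$ be any non-singular real curve of even degree. Give a real line $L$ the weight
$$w(L)=\sum_{\{x,y\}}\varepsilon_L(x)\varepsilon_L(y)+\sum_x\Bigl(\Bigl\lfloor \frac{m_x}{2}\Bigr\rfloor-1\Bigr)+\sum_{\{z,\bar z\}}(m_z-1).$$
The three sums run over the unordered pairs of distinct real tangency points of $L$, its real tangency points, and its conjugate pairs of non-real tangency points. By (c), $w$ vanishes outside the finitely many singular points of the dual curve. For generic $C$ we have $w=\varepsilon$.

**Theorem 2.** *For every non-singular real curve of even degree $d$,*
$$\sum_{L\in\Lambda} w(L)=2(p-n)(p-n-1)+\frac{d(d-2)}2 .$$

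*Proof.* Expand $\hat s^{\,2}+(d-N)-2T$, using (1) and $d-N=\sum_{x\in L\cap C}(m_x-1)$. Each pair $\{x,y\}$ contributes $2\varepsilon_L(x)\varepsilon_L(y)$, and each pair $\{z,\bar z\}$ contributes $2(m_z-1)$. Each real tangency point contributes
$$\varepsilon_L(x)^2+(m_x-1)-2=2\bigl(\lfloor m_x/2\rfloor-1\bigr).$$
So (2) holds with $w$ in place of $\varepsilon$. Steps 2 and 3 apply unchanged. $\blacksquare$

### The count for each pair of ovals

Let $C$ be generic again. For an oval $A$, put $e_A=1$ if $A$ is even and $e_A=-1$ if $A$ is odd. Let $i_A$ be the number of inflection points on $A$. Let $t(A,B)$ be the sum of the signs of the bitangents with one tangency point on $A$ and the other on $B$.

**Theorem 3.** *For distinct ovals $A$ and $B$, we have $t(A,B)=0$ if one encloses the other, and $t(A,B)=4e_Ae_B$ otherwise. Moreover $t(A,A)=i_A/2$. Consequently, if $u$ is the number of unordered pairs of distinct non-nested ovals, then $C$ has at least*
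$$4u+\frac{d(d-2)}{2}$$
*real bitangents.*

*Proof.* Normalize $s$ as in Step 3. Let $s_A$ equal $e_A$ inside $A$, $0$ on $A$, and $-e_A$ outside $A$. The outside is a Möbius band, with $\chi=0$, so $\int s_A=e_A$ and $\int s_A^2=1$. Since $s_A=s$ near $A$, the proof of (1) gives
$$\hat s_A(L)=-\sum_{x\in\mathbb RL\cap A}\varepsilon_L(x).$$

For $A\ne B$, formula (4) therefore gives
$$t(A,B)=\int_\Lambda\hat s_A\hat s_B=e_Ae_B-\int s_As_B .$$
If $A$ and $B$ are nested, their complement consists of a disc, an annulus and a Möbius band. Only the disc contributes, and $\int s_As_B=e_Ae_B$. Otherwise $s_As_B$ equals $-e_Ae_B$ on two discs and $e_Ae_B$ on a region with $\chi=-1$, so $\int s_As_B=-3e_Ae_B$. This proves the first claim.

For $A=B$, formula (4) gives $\int_\Lambda\hat s_A^{\,2}=0$. Let $T_A(L)$ count the tangency points of $L$ on $A$, so that $\int_\Lambda T_A=\chi(A)=0$. The function $\hat s_A^{\,2}-T_A$ equals $2\varepsilon(L)$ on lines tangent twice to $A$, equals $-1$ on inflectional tangents of $A$, and vanishes elsewhere. Hence $2t(A,A)=i_A$.

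Finally, let $t_0$ be the number of real bitangents with conjugate tangency points. Integrating $d-N-T$ by means of the table and (3) gives Klein's formula [K],
$$\sum_A i_A+2t_0=d(d-2).$$
Thus $t_0+\sum_A t(A,A)=d(d-2)/2$. Each non-nested pair of ovals has at least four further real bitangents. $\blacksquare$

For an oval in an affine chart, the equality $t(A,A)=i_A/2$ also follows from Ferrand's refinement [F] of the Fabricius-Bjerre formula. The four common tangents of two convex ovals lying outside each other are classical.

Theorem 3 confirms the assumption made in [BBG, Remark 1.7] that any two non-nested ovals have a common tangent. Its lower bound can be much larger than $t_s$. For a sextic with real scheme $\langle5\sqcup1\langle5\rangle\rangle$ we have $t_s=12$, while $u=50$ gives at least $212$ real bitangents.
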